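# The Largest Absorbing Number of Separable Circulant-Based LDPC Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The absorbing number of an LDPC code is the size of its smallest absorbing set. This paper asks how large it can be for a separable circulant-based (SCB) code of column weight $r$. For odd $r$ the maximum is exactly $\binom{r+1}{(r+1)/2}$, and it is attained at design rates arbitrarily close to one. For $r=5$, this means that every absorbing set with fewer than 20 variable nodes can be avoided, and no SCB code does better. For large $r$ of either parity, the optimal value $2^{r-o(r)}$ is reached while keeping $p^{1-\varepsilon}$ of the $p$ column groups. Some shortening is necessary, since full-length codes with large $p$ have absorbing number at most $2^{r/2+1}$.

**Index Terms:** absorbing set, cycle consistency, quasi-cyclic LDPC codes, shortening, trapping set.

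## I. Introduction

Small absorbing sets are a main cause of error floors under finite-precision iterative decoding [2]. Wang, Dolecek and Wesel [1] used the cycle consistency matrix to decide when a given absorbing set occurs in an SCB code. Their design theorem [1, Theorem 2] shows that, for column weight $r=5$, a suitable choice of row groups removes all $(4,8)$, $(5,9)$ and $(6,8)$ absorbing sets. For $r=4$ they remove the $(6,4)$ sets by also selecting column groups. These proofs treat one configuration at a time, and they do not show how far the process can go.

This paper treats all configurations and all column weights together. Write $\alpha$ for the absorbing number, $p$ for the circulant size, $c$ for the number of column groups, and $d=\lfloor r/2\rfloor+1$.

The first result (Theorem 1) is that for every $c\ge2$ and all sufficiently large primes $p$, some SCB code has $\alpha\ge\binom{2d}{d}$. For odd $r$, no SCB code exceeds this value. The codes in this result keep only about $p^{1/(4r+2)}$ column groups.

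The second result (Theorem 2) shows that such heavy shortening is not needed for the optimal exponent. For large $r$ and $p\ge2^{Cr^2}$, a code with $c\ge p^{1-\varepsilon}$ can have $\alpha>2^{(1-2\varepsilon)r}$. This follows from a bound on the number of unsatisfied checks of every trapping set.

Section II reviews earlier bounds, and Section III fixes notation. Section IV proves the exact result. Section V treats lightly shortened codes. Section VI gives upper bounds for even $r$ and for full-length codes, and Section VII concludes.

## II. Earlier Bounds on Absorbing Sets

Classifications of small absorbing sets for fixed column weight appear in [1]–[3]. Bounds for general $r$ have mainly come from the girth, through Moore bounds and cages [4], [5]. A fully populated array of circulant permutation matrices has girth at most 12 [6]. The Moore bound therefore certifies at most $\alpha\ge2(d^2-d+1)$, which is quadratic in $r$ and equals 14 for $r=5$.

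More is known about codewords, which are the absorbing sets with no unsatisfied check. MacKay and Davey [7] bounded the minimum distance of such arrays by $(r+1)!$, and Kasai [8] studies codes attaining that bound. Matoušek, Přívětivý and Škovroň [9] showed that distinct planar sets with equal X-rays in $r$ generic directions have $2^{\Omega(r/\log r)}$ points. This is a real analogue of a distance bound for full-length SCB codes. A distance bound does not control absorbing sets, in which nearly half the checks of each node may be unsatisfied.

The closest construction is that of Milenkovic, Kashyap and Leyba [10]. They shorten array codes to column sets that avoid prescribed linear equations, in order to raise the girth. Section V follows this principle, using Behrend's sphere construction [11] and congruences as in Chinese remainder codes [12]. The count in Section IV is modeled on Mulder's layer count for hypercubes [13]. The entropy argument in Section V extends the usual entropy proof of the edge-isoperimetric inequality for the cube [14, Ch. 4].

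## III. SCB Codes and Pairing Graphs

### A. Codes and absorbing sets

Let $p$ be prime and $r\ge2$. An SCB code is specified by distinct row labels $a_1,\dots,a_r\in\mathbb F_p$ and a set $B\subseteq\{0,\dots,p-1\}$ of $c\ge2$ column labels, called *columns* below. Its variable nodes are the pairs $(b,y)\in B\times\mathbb F_p$. In row group $i$, the node $(b,y)$ is adjacent to the check $(i,\,y+a_ib)$. The design rate is $1-r/c$, and the code is *full-length* if $c=p$.

**Definition 1 (Absorbing set).** A nonempty set $S$ of $n_v$ variable nodes is an $(n_v,n_o)$ set if exactly $n_o$ checks have an odd number of neighbors in $S$. It is *absorbing* if each of its nodes has more even checks than odd checks, that is, at least $d$ even checks. ∎

### B. Pairing graphs and cycle consistency

**Definition 2 (Pairing graph).** At each check, split its neighbors in $S$ into pairs, leaving one over if their number is odd. Join each pair by an edge whose *color* is the row group of the check. The resulting graph $G$ on $S$ is a *pairing graph*. ∎

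This extends the variable-node graph of [1] to checks of any degree. Each node has at most one edge of each color, and each edge joins different columns. Moreover,
$$n_o=rn_v-2|E(G)|. \tag{1}$$
If $S$ is absorbing, then $G$ has minimum degree at least $d$.

An edge of color $i$ from $(b,y)$ to $(b',y')$ satisfies $y'=y-a_i(b'-b)$. For a closed walk, let $\Delta_i$ be the integer sum of $b'-b$ over its steps of color $i$. The cycle consistency condition of [1], [2] reads
$$\sum_i a_i\Delta_i\equiv0\pmod p. \tag{2}$$

Logarithms and entropies are in base 2.

## IV. Exact Results for Every Design Rate

This section first exhibits a configuration that is present in every SCB code. It then shows that generic codes contain nothing smaller.

### A. An unavoidable configuration

**Lemma 1.** Fix $2e-1$ row groups and two distinct columns $b$ and $b+\mu$. There is a set $T$ of at most $\binom{2e}{e}$ nodes in these columns with the following property. Each node of $T$ has at least $e$ checks, in the chosen row groups, with exactly two neighbors in $T$.

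*Proof:* For a subset $I$ of the chosen row groups, put $a_I=\sum_{i\in I}a_i$. Take
$$T=\{(b,-\mu a_I):|I|=e-1\}\ \cup\ \{(b+\mu,-\mu a_I):|I|=e\}.$$
If $|I|=e-1$ and $i\notin I$, the nodes indexed by $I$ and $I\cup\{i\}$ share their check in row group $i$. Each node therefore shares at least $e$ checks. A check has only one neighbor in each column, so each shared check has exactly two neighbors in $T$. Finally, $|T|\le2\binom{2e-1}{e}=\binom{2e}{e}$. ∎

### B. Generic codes

**Definition 3 (Generic code).** Consider the nonzero integer $r\times c$ matrices $Z$ with zero row sums, zero column sums, and positive entries totaling at most $2r+1$. An SCB code is *generic* if $\sum_{i,b}Z_{ib}\,a_ib\not\equiv0\pmod p$ for every such $Z$. ∎

**Lemma 2.** A generic code with $c$ columns exists for every prime $p>2(3c)^{4r+2}$.

*Proof:* Choose all $r+c$ labels independently and uniformly in $\mathbb F_p$. Each $Z$ gives a nonzero quadratic polynomial in the labels, which vanishes with probability at most $2/p$. The number of matrices $Z$ is at most
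$$\binom{rc+2r+1}{2r+1}^2\le(3c)^{4r+2}.$$
Some choice therefore makes all these polynomials nonzero. They include the products $(a_i-a_j)(b-b')$, so the row labels are distinct and so are the column labels. ∎

### C. Counting the nodes of an absorbing set

**Lemma 3.** Every absorbing set of a generic code has at least $\binom{2d}{d}$ nodes.

*Proof:* Let $G$ be a pairing graph of an absorbing set $S$. Fix an edge of $G$, coming from a check $(i_0,l)$.

*Lifting to matrices.* Consider integer matrices $Y$, with rows indexed by row groups and columns by $B$, that satisfy two conditions:

- Row $i_0$ has sum 1 and every other row has sum 0.
- One column $x=x(Y)$ has sum 1 and every other column has sum 0.

To such a matrix assign the variable node
$$\nu(Y)=\Bigl(x,\ l-\sum_{i,b}Y_{ib}\,a_ib\Bigr).$$
Let $\mathcal Y$ be the set of these matrices with $\nu(Y)\in S$.

Let $E_{ib}$ denote a matrix unit. If $\nu(Y)$ has an edge of color $i$ to a node in column $b'$, then $Y'=Y-E_{ix}+E_{ib'}$ maps to that node. Join $Y$ to $Y'$. This defines an undirected graph on $\mathcal Y$ in which each vertex has at least $d$ edges, of distinct colors.

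Let $\mathcal Y_s$ consist of the matrices in $\mathcal Y$ whose negative entries total $-s$, and put $n_s=|\mathcal Y_s|$. The ends of the fixed edge give two matrices of the form $E_{i_0b}$, so $n_0\ge2$.

Suppose two matrices in layers $s\le2d-2$ have the same image. Their difference has zero row and column sums, and its positive entries total at most $4d-3\le2r+1$. Genericity forces the difference to vanish. Hence
$$|S|\ge\sum_{s=0}^{2d-2}n_s. \tag{3}$$

*Edges between layers.* Fix $Y\in\mathcal Y_s$. Suppose the negative entries in column $x$ total $-q$, so that its positive entries total $q+1$. Let $R$ be the set of rows with a negative entry outside column $x$. Then $|R|\le s-q$.

Let $m(Y)$ count the rows $i\in R$ with $Y_{ix}>0$. A row outside $R$ can be positive in column $x$ only if it is row $i_0$ and equals the unit vector at $x$. Put $\delta=1$ if this happens and $\delta=0$ otherwise. Then $m(Y)+\delta\le q+1$.

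An edge of color $i$ toward column $b'$ goes to $\mathcal Y_{s+1}$ unless $Y_{ix}>0$ or $Y_{ib'}<0$. The number of exceptional colors is at most
$$|R|+\delta\le s-q+\delta\le s+1-m(Y).$$
So $Y$ has at least $d-1-s+m(Y)$ edges to $\mathcal Y_{s+1}$.

An edge to $\mathcal Y_{s-1}$ needs both $Y_{ix}>0$ and $Y_{ib'}<0$, so $Y$ has at most $m(Y)$ such edges. Also $m(Y)\le|R|\le s+1-m(Y)$, which gives $m(Y)\le\lceil s/2\rceil$. With $m_s=\sum_{Y\in\mathcal Y_s}m(Y)$, we obtain
$$m_{s+1}\ge m_s+(d-1-s)n_s,\qquad 0\le m_s\le\lceil s/2\rceil n_s. \tag{4}$$

*Solving the inequalities.* Define $g_{2d-1}=0$ and, for $s=2d-2,\dots,1$,
$$u_s=(s+1-d)g_{s+1},\qquad g_s=g_{s+1}+\frac{1-u_s}{\lceil s/2\rceil}.$$
Downward induction shows that $g_s\ge0$ and $(s-d)g_s\le1$. Indeed, the hypothesis for $s+1$ says $u_s\le1$, so $g_s\ge0$. The second claim is then trivial for $s\le d$. For $s>d$, the inequality $s-d\le\lceil s/2\rceil$ gives $(s-d)g_s\le u_s+(1-u_s)=1$.

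By (4),
$$n_s+g_{s+1}m_{s+1}\ \ge\ g_{s+1}m_s+(1-u_s)n_s\ \ge\ g_sm_s .$$
Sum this over $1\le s\le2d-2$, and use $m_1\ge(d-1)n_0$ and $n_0\ge2$. The result is
$$\sum_{s=0}^{2d-2}n_s\ge2\bigl(1+(d-1)g_1\bigr). \tag{5}$$

To evaluate the right side, take
$$n_s^*=2\binom{d-1}{\lfloor s/2\rfloor}\binom{d-1}{\lceil s/2\rceil},\qquad m_s^*=\lceil s/2\rceil n_s^*.$$
These numbers satisfy $n_0^*=2$ and $m^*_{s+1}=m^*_s+(d-1-s)n^*_s$. Every inequality used to derive (5) is thus an equality for them. By Vandermonde's identity, the right side of (5) equals
$$\sum_sn_s^*=2\binom{2d-2}{d-1}+2\binom{2d-2}{d-2}=\binom{2d}{d}.$$
Together with (3), this proves the lemma. ∎

### D. Summary

**Theorem 1.** Let $r,c\ge2$, and let $p>2(3c)^{4r+2}$ be prime. Some SCB code with these parameters has
$$\alpha\ge\binom{2d}{d},\qquad d=\lfloor r/2\rfloor+1.$$
If $r$ is odd, every SCB code of column weight $r$ has $\alpha\le\binom{2d}{d}$, for every $p$ and $c$. The largest absorbing number for odd $r$ is therefore exactly $\binom{r+1}{(r+1)/2}$.

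*Proof:* Lemmas 2 and 3 give the lower bound. For $r=2d-1$, Lemma 1 with $e=d$ gives an absorbing set. ∎

For $r=3,5,7,9$ the optimal values are $6,20,70,252$. At a fixed design rate, $c$ is proportional to $r$, and Theorem 1 needs only $p=2^{O(r\log r)}$.

## V. Analytical Results for Lightly Shortened Codes

When $c$ is close to $p$, many short cycle equations necessarily have solutions in $B$, and the code cannot be generic. This section uses a different argument. It shows that a small pairing graph breaks, after few edges are deleted, into pieces with boundedly many columns. An entropy inequality then bounds the average degree of each piece.

### A. Construction of the code

Fix $0<\varepsilon\le1/2$ and define the following constants, in order:

- $\theta=\varepsilon/20$, $\ \sigma=\theta/4$, $\ L=\lceil256\,\theta^{-4}\rceil$ and $W=2^{5L/\theta}$.
- $D_0$ is an integer with $(1-\sigma)^{D_0}\le\theta/8$.
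- $D_1\ge2$ is an integer such that $\beta=(1-\sigma^2)^{D_1/3}$ satisfies $\beta(L+2D_0)\le\theta/8$.
- $\rho=\theta/(WD_1)$ and $D=\lceil\max(D_0,\,2\rho^{-1/\theta})\rceil$.

All of them depend only on $\varepsilon$. Throughout this section, $r$ and $C$ are sufficiently large in terms of $\varepsilon$, and $p\ge2^{Cr^2}$ is prime. Put
$$h=\lfloor r/L\rfloor,\qquad k=\lceil16h/\varepsilon\rceil,\qquad M=\bigl\lfloor p^{\varepsilon/(8h)}/2\bigr\rfloor.$$
Then $r/L\le k\le r/(\theta L)$, $\ (2M)^h\le p^{\varepsilon/8}$, $\ M^k\ge p$ and $M\ge2^r$. Choose distinct primes $M_1,\dots,M_r\in(M,2M]$.

**Definition 4 (Determined column).** An integer $b$ is *determined* by a set $U$ if, for at least $k$ indices $i$, there are $b_1,b_2,b_3\in U$ with $b\equiv b_1+b_2-b_3\pmod{M_i}$. The three elements need not be distinct and may depend on $i$. ∎

**Lemma 4.** There is an SCB code with $c\ge p^{1-\varepsilon}$ that has the following properties. In (P3) and (P4), walks lie in a pairing graph on at most $4^r$ nodes.

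- **(P1)** There is an injective map $z$ from $B$ to a Euclidean sphere centered at the origin. Whenever two sums of the same number, at most $4^r$, of columns are equal, so are the corresponding sums of the vectors $z(b)$.
- **(P2)** In any sequence of $J$ distinct columns, $1\le J\le4^r$, more than $\theta J$ terms are not determined by their predecessors.
- **(P3)** A closed walk using at most $h$ colors has $\Delta_i\equiv0\pmod{M_i}$ for all $i$.
- **(P4)** For every set $T$ of at most $D$ columns there are at most $16D/\varepsilon$ exceptional colors. A cycle that has its columns in $T$ and avoids these colors has $\Delta_i=0$ for all $i$.

*Proof:* *Columns.* Put $N=\lceil16/\varepsilon\rceil$ and $Q=\lfloor p^{(1-\varepsilon/2)/N}\rfloor$. Consider the integers with $N$ digits in base $Q$, each digit smaller than $Q/4^r$. Let $X$ be a largest subset on which the digit vector $z$ has constant norm. Then $X\subset[0,p^{1-\varepsilon/2})$ and
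$$|X|\ge\frac{(Q/4^r)^N}{NQ^2}\ge2p^{1-3\varepsilon/4}.$$
Adding at most $4^r$ elements of $X$ produces no carries, so every subset of $X$ satisfies (P1).

Form $B$ by keeping each element of $X$ independently with probability $p^{-\varepsilon/4}$. By Chebyshev's inequality, $|B|\ge p^{1-\varepsilon}$ with probability at least $1/2$.

Since $M^k\ge p$, residues modulo $k$ of the primes specify at most one integer in $[0,p)$. A set of size at most $4^r$ therefore determines at most $(r\,64^r)^k\le p^{\varepsilon/8}$ such integers. The expected number of sequences of length $J$ violating (P2) is at most
$$2^J\,p^{\theta J}\,\bigl(p^{\varepsilon/8}p^{-\varepsilon/4}\bigr)^{(1-\theta)J}\le\bigl(2p^{-\varepsilon/16}\bigr)^J.$$
The sum over $J\ge1$ is below $1/4$. Fix a set $B$ of the required size that satisfies (P2).

*Rows.* Choose $u_i$ independently and uniformly among the integers in $[1,p^{\varepsilon/4}]$ not divisible by $M_i$. Put $a_i=u_iM_i^{-1}\bmod p$. These labels are distinct. Indeed, $a_i=a_j$ would give $u_iM_j=u_jM_i$ as integers, and hence $M_i\mid u_i$.

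It suffices to prove (P3) for cycles. For a cycle with color set $A$, multiply (2) by $\prod_{j\in A}M_j$. The integer
$$\sum_{i\in A}u_i\Delta_i\prod_{j\in A\setminus\{i\}}M_j$$
is divisible by $p$. Its absolute value is at most $4^rp^{1-\varepsilon/2}p^{\varepsilon/4}p^{\varepsilon/8}<p$, so it is zero. Reducing modulo $M_i$ gives (P3).

For (P4), fix $T$. Call $i$ exceptional if there is a relation $\sum_{j\le i}a_j\Delta_j\equiv0$ with $\Delta_i\not\equiv0\pmod p$, where each $\Delta_j$ is an integer combination of $T$ with coefficients in $[-4^r,4^r]$.

Given $u_1,\dots,u_{i-1}$, at most $2^{4r^2D}$ values of $u_i$ make $i$ exceptional. The conditional probability of this event is thus at most $p^{-\varepsilon/8}$. More than $16D/\varepsilon$ colors are exceptional with probability at most $2^rp^{-2D}$. There are at most $p^D$ sets $T$, so some choice of the $u_i$ works for all of them.

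Now take a cycle as in (P4). If some $\Delta_i$ were nonzero modulo $p$, the largest such $i$ would be exceptional by (2). This is impossible because the cycle avoids exceptional colors. Since $|\Delta_i|<p$, every $\Delta_i$ is zero. ∎

Fix this code for the rest of the section.

### B. Random sets of columns

Let $U$ be a nonempty set of at most $4^r$ columns. Form $R\subseteq U$ by keeping each column independently with probability $\sigma$. Form $R^*$ from $R$ by repeatedly adding elements of $U$ that are determined by the current set.

**Lemma 5.**

(a) Some $b\in U$ has $\Pr(b\notin R^*)>\theta/2$.

(b) Suppose at least $\theta r$ colors are each assigned a column of $U$, and each column receives fewer than $2k$ colors. With probability at least $1-\theta/8$, at least $2k$ of the colors are assigned columns in $R$.

*Proof:* If (a) fails, some outcome has $|R|+|U\setminus R^*|\le\theta|U|$. List $R$ first, then $R^*\setminus R$ in the order of addition, and then the remaining columns. This sequence violates (P2).

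In (b), the count has mean $\mu\ge\sigma\theta r\ge4k$ and variance at most $2k\mu$. By Chebyshev's inequality, it is below $2k$ with probability at most $8k/\mu\le32/(\theta^3L)\le\theta/8$. ∎

### C. Reduction to a bounded number of columns

**Lemma 6.** Let $G$ be a pairing graph on $n\le4^r$ nodes. One can delete at most $8\theta rn$ edges so that every component meets at most $D$ columns.

*Proof:* There are eight kinds of deletion, each costing at most $\theta rn$ edges.

*Step 1: congruent columns.* We claim that every nonempty set $U$ of columns of $G$ contains a column $b$ that is congruent modulo $M_i$ to another member of $U$ for fewer than $\theta r$ indices $i$.

Suppose not. For each $b$, assign to each such index a congruent member. Two distinct columns are congruent modulo fewer than $k$ of the primes. Lemma 5(b) then gives $\Pr(b\notin R^*)\le\theta/8$ for all $b$, contrary to Lemma 5(a).

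Using the claim, remove columns from the list one at a time. When $b$ is removed, delete the color-$i$ edges at its nodes for each of its fewer than $\theta r$ indices $i$. This costs at most $\theta rn$ edges. In the resulting graph $G_1$,
$$\text{the columns incident with color }i\text{ are distinct modulo }M_i. \tag{6}$$

*Step 2: cells and classes.* For a color set $A$, let $\Gamma_A(v)$ be the node set of the component of $v$ in the subgraph of $G_1$ with colors in $A$. Let $\pi_{A,v}$ be the distribution of the column of a uniform node of $\Gamma_A(v)$. Write $A+i$ for $A\cup\{i\}$. For uniform $v$, put
$$\Phi(A)=\mathbb E\log|\Gamma_A(v)|\in[0,2r],\qquad\Psi(A)=\mathbb E\|\pi_{A,v}\|_2^2\in[0,1].$$
The function $\Phi$ is nondecreasing. Since $\pi_{A+i,v}$ is a conditional average of $\pi_{A,v}$,
$$\Psi(A)-\Psi(A+i)=\mathbb E\|\pi_{A,v}-\pi_{A+i,v}\|_2^2\ge0.$$

Add colors in a random order. The first $h$ increments of $\Phi/(2r)-\Psi$ total at most 2. Hence some $A$ with $|A|<h$ has average increment at most $2/h$ over $i\notin A$. This gives
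$$\sum_{i\notin A}\bigl(\Phi(A+i)-\Phi(A)\bigr)\le5Lr,\qquad\sum_{i\notin A}\mathbb E\|\pi_{A,v}-\pi_{A+i,v}\|_2^2\le3L. \tag{7}$$
Fix this $A$, and call the sets $\Gamma_A(v)$ *cells*. Cells and their distributions are not updated after later deletions.

Delete all edges with colors in $A$, at a cost of at most $hn\le\theta rn$. Next, delete the color-$i$ edge at $v$ whenever $|\Gamma_{A+i}(v)|>W|\Gamma_A(v)|$. By (7), this costs at most $5Lrn/\log W=\theta rn$.

The remaining color-$i$ edges from a cell now reach at most $W$ cells. Two such edges reaching the same cell can be completed to a closed walk by paths with colors in $A$. By (P3), they have the same column difference $b'-b$ modulo $M_i$.

Consider each remaining edge in both directions. Group the directed edges into *classes* according to their initial cell, their color $i$, and the residue of $b'-b$ modulo $M_i$. Each cell starts at most $rW$ classes. By (6), within a class the initial and terminal columns specify each other.

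*Step 3: heavy and light nodes.* Let $w(v)$ be the mass that $\pi_{A,v}$ gives to the column of $v$. The intervals $(\rho^{j+1},\rho^j]$ with $0\le j<\lceil1/\theta\rceil$ are disjoint. One of them, say $(\rho\tau,\tau]$, contains $w(v)$ for at most $\theta n$ nodes. Delete all edges at these nodes.

Call $v$ *heavy* if $w(v)>\tau$ and *light* if $w(v)\le\rho\tau$. Note that $2/\tau\le D$. By the definition of lightness, any $m$ columns contain at most $m\rho\tau|\Gamma|$ light nodes of a cell $\Gamma$.

Choose $t$ uniformly in $[\tau/2,\tau]$, and put $T(v)=\{b:\pi_{A,v}(b)>t\}$. This set has at most $2/\tau$ elements and depends only on the cell of $v$. It contains the column of $v$ when $v$ is heavy.

At most $4/\tau$ columns can lie in $T(u)\cup T(v)$ for some $t$. By Cauchy–Schwarz,
$$\Pr\bigl(T(u)\ne T(v)\bigr)\le4\tau^{-3/2}\|\pi_{A,u}-\pi_{A,v}\|_2 .$$
The ends of a color-$i$ edge have the same distribution $\pi_{A+i,\cdot}$. By the triangle inequality, (7) and Cauchy–Schwarz, the expected number of remaining edges with $T(u)\ne T(v)$ is at most
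$$4\tau^{-3/2}\sum_{i\notin A}\sum_v\|\pi_{A,v}-\pi_{A+i,v}\|_2\le4\tau^{-3/2}n\sqrt{3Lr}\le\theta rn.$$
Fix a value of $t$ meeting this bound, and delete those edges.

Now consider the edges of one class that go from a light node of its cell $\Gamma$ to a heavy node. Their terminal columns lie in the set $T(v)$ of that cell. They therefore have at most $2/\tau$ initial columns, so there are at most $2\rho|\Gamma|$ of them. Deleting all such edges, in all classes, costs at most $2W\rho rn\le\theta rn$.

Each component containing a heavy node now consists of heavy nodes with a common set $T(v)$. It meets at most $D$ columns.

*Step 4: edges between light nodes.* Initially all columns of $G$ are *active*. A remaining edge is *active* if it joins two light nodes in active columns. Apply the following rules as long as possible.

1. If the active edges of a class start in at least one but fewer than $D_1$ columns, delete these edges.
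2. Suppose $T$ is a nonempty set of at most $D_0$ active columns, and each $b\in T$ has fewer than $\theta r$ colors on its active edges to columns outside $T$. Delete the active edges leaving $T$, and make $T$ inactive.

Rule 1 applies at most once to each class, so its total cost is at most $WD_1\rho rn=\theta rn$. Rule 2 deletes at most $\theta r$ edges per node in the columns made inactive, so it also costs at most $\theta rn$. If no active column remains, each component of light nodes meets at most $D_0$ columns, and the lemma follows.

Suppose instead that the process stops with a nonempty set $U$ of active columns. Sample $R\subseteq U$ as in Lemma 5. Call a directed active edge *anchored* if its class contains an active edge with both columns in $R$.

The column pairs of the active edges in a class form a directed graph with in-degree and out-degree at most one. If it has any arcs, it has at least $D_1$, and so it contains at least $D_1/3$ disjoint arcs. Each active edge thus fails to be anchored with probability at most $\beta$.

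If a color-$i$ edge from $b$ to $b'$ is anchored, then
$$b'-b\equiv b_2-b_1\pmod{M_i}\qquad\text{for some }b_1,b_2\in R. \tag{8}$$

Call two columns *linked* if the active edges between them have at least $2k$ colors. For each link, fix $2k$ directed edges of distinct colors. The link *works* if at least $k$ of them are anchored. By Markov's inequality, it fails with probability at most $2\beta$. By (8), if one end of a working link lies in $R^*$, so does the other.

Fix $b\in U$, and let $T$ be its component in the graph of links.

If $|T|>D_0$, choose a subtree with $D_0$ columns containing $b$. Then $b\in R^*$ whenever this subtree meets $R$ and all its links work. Hence
$$\Pr(b\notin R^*)\le(1-\sigma)^{D_0}+2\beta D_0\le\theta/4.$$

If $|T|\le D_0$, then Rule 2 does not apply to $T$. Some $b_0\in T$ therefore has active edges of at least $\theta r$ colors to columns outside $T$. Choose one such edge for each color. No outside column is linked to $b_0$, so each receives fewer than $2k$ chosen edges.

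By Lemma 5(b), at least $2k$ chosen edges end in $R$, except with probability $\theta/8$. By Markov's inequality, at most $k$ chosen edges are unanchored, except with probability $\beta r/k\le\beta L$. When both events hold, (8) shows that $R$ determines $b_0$. Following a path of links from $b_0$ to $b$ gives
$$\Pr(b\notin R^*)\le\theta/8+\beta L+2\beta D_0\le\theta/4.$$

Thus $\Pr(b\notin R^*)\le\theta/4$ for every $b\in U$. This contradicts Lemma 5(a). ∎

### D. An entropy bound for each piece

**Lemma 7.** Let $K$ be a connected subgraph of a pairing graph, with $m\le4^r$ nodes in at most $D$ columns. Suppose every cycle of $K$ has $\Delta_i=0$ for all $i$. Then the average degree of $K$ is at most
$$\tfrac12\log m+\sqrt{2r\log D}.$$

*Proof:* Fix a root. Let $Y_i(v)$ be the sum of $z(b')-z(b)$ over the color-$i$ steps of a path from the root to $v$. By (P1), this does not depend on the path. An edge of color $i$ changes $Y_i$ and preserves every other $Y_j$.

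For a uniform node with column $x$, the chain rule gives
$$\sum_iH(Y_i\mid Y_{<i})\le\log m,\qquad\sum_iI(Y_i;x\mid Y_{<i})\le\log D. \tag{9}$$

Fix $i$ and a value of $Y_{<i}$, and let $\Omega$ be the set of nodes with that value. No color-$i$ edge leaves $\Omega$. For a uniform node of $\Omega$, let

- $P$ be the distribution of the *state* $Y=Y_i$;
- $\pi$ be the distribution of the column, and $\pi_Y$ its distribution given $Y$;
- $\mu$ be the probability of having a color-$i$ edge.

Put $\varphi(s,t)=4st/(s+t)$. Let $f_b(Y)$ be the largest value of $\varphi(P(Y),P(Y'))$ over the color-$i$ edges from a node of $\Omega$ with column $b$ and state $Y$, where $Y'$ is the state at the other end. Set $f_b(Y)=0$ if there is no such edge.

Sum the identity $\varphi(s,t)(1/s+1/t)=4$ over the $\mu|\Omega|/2$ edges of color $i$ in $\Omega$. Since $0\le f_b(Y)\le4P(Y)$, we get
$$2\mu\le\sum_{Y,b}\pi_Y(b)f_b(Y)\le\sum_b\pi(b)\sum_Yf_b(Y)+4\sum_YP(Y)\|\pi_Y-\pi\|_{\rm TV}. \tag{10}$$

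We claim that $\sum_Yf_b(Y)\le H(P)$ for each $b$. From each state with $f_b(Y)>0$, draw an arrow to a maximizing state $Y'$. Since the vectors $z(b)$ are distinct and have equal norms,
$$\langle z(b),Y'-Y\rangle=\langle z(b),z(b')-z(b)\rangle<0.$$
The arrows have out-degree at most one and no directed cycle, so they form a forest.

Merge states along the edges of this forest, one edge at a time. Let $H_2$ denote binary entropy. Merging groups of masses $s$ and $t$ lowers the entropy by
$$(s+t)H_2\!\left(\frac{s}{s+t}\right)\ge\varphi(s,t),$$
because $H_2(u)\ge4u(1-u)$. The function $\varphi$ is increasing in both arguments, so the merge along the arrow from $Y$ lowers the entropy by at least $f_b(Y)$. The claim follows.

Let $\mu_i$ be the fraction of nodes of $K$ with a color-$i$ edge. Average (10) over $Y_{<i}$, and apply Pinsker's and Jensen's inequalities. This gives
$$2\mu_i\le H(Y_i\mid Y_{<i})+4\sqrt{I(Y_i;x\mid Y_{<i})/2}.$$
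The average degree is $\sum_i\mu_i$. Summing over $i$ and using (9) with Cauchy–Schwarz proves the lemma. ∎

### E. Summary

**Theorem 2.** For every $0<\varepsilon\le1/2$ there are $C$ and $r_0$ with the following property. For every $r\ge r_0$ and every prime $p\ge2^{Cr^2}$, there is an SCB code of column weight $r$ with $c\ge p^{1-\varepsilon}$ in which every $(n_v,n_o)$ set satisfies
$$n_o\ge n_v\Bigl((1-\varepsilon)r-\tfrac12\log n_v\Bigr). \tag{11}$$
In particular, $\alpha>2^{(1-2\varepsilon)r}$, and the minimum distance is at least $4^{(1-\varepsilon)r}$.

*Proof:* Use the code of Lemma 4. Inequality (11) is trivial for $n_v>4^r$, so take a pairing graph $G$ on $n=n_v\le4^r$ nodes.

Apply Lemma 6. In each resulting component, delete the exceptional colors supplied by (P4). This costs at most $16Dn/\varepsilon\le\theta rn$ further edges. Every remaining component satisfies the hypothesis of Lemma 7, so
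$$2|E(G)|\le n\Bigl(\tfrac12\log n+\sqrt{2r\log D}\Bigr)+18\theta rn\le n\Bigl(\tfrac12\log n+\varepsilon r\Bigr).$$
Equation (1) now gives (11). The last two statements follow because an absorbing set has $n_o<rn_v/2$ and a codeword has $n_o=0$. ∎

## VI. Discussion for Even $r$ and for Full-Length Codes

Theorem 1 shows that the absorbing-set exponent in Theorem 2 is optimal for odd $r$. The next lemma covers even $r$.

**Lemma 8.** If $r$ is even and $c^2\ge8^rp$, then $\alpha\le2\binom r{r/2}$.

*Proof:* Take the set $T$ of Lemma 1 for the first $r-1$ row groups and the columns $b$ and $b+\mu$. Let $T'=T+(\lambda,-a_r\lambda)$.

Suppose that the four columns $b$, $b+\mu$, $b+\lambda$, $b+\mu+\lambda$ are distinct members of $B$. Suppose also that $T$ and $T'$ share no check in the row groups $i<r$. Each node of $T\cup T'$ then keeps its $r/2$ even checks from Lemma 1. Every check in row group $r$ is also even, since translation pairs its neighbors in $T$ with those in $T'$. Thus $T\cup T'$ is absorbing.

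It remains to choose $b$, $\mu$ and $\lambda$. The check labels of $T$ in row group $i$ form a set $a_ib+\mu K_i$, where $K_i$ does not depend on $b$ or $\mu$ and $|K_i|\le2^r$. Those of $T'$ are shifted by $(a_i-a_r)\lambda$. It therefore suffices to avoid $\mu=0$ and at most $r4^r$ fixed ratios $\lambda/\mu$, including $0$ and $\pm1$.

By Cauchy–Schwarz, at least $c^4/p\ge8^rc^2$ triples $(b,\mu,\lambda)$ place all four columns in $B$. At most $(r4^r+1)c^2<8^rc^2$ of them are excluded. ∎

Row selection alone, as in [1, Theorem 2], has a much lower limit.

**Lemma 9.** A full-length SCB code with $p>d\,3^{d-1}$ has $\alpha\le2^d$.

*Proof:* Choose $\lambda\in\mathbb F_p^d$ so that
$$\sum_{j\le d,\ j\ne i}e_j\lambda_j(a_i-a_j)\ne0$$
for every $i\le d$ and every nonzero $(e_j)_{j\ne i}\in\{0,\pm1\}^{d-1}$. This is possible because fewer than $p$ hyperplanes are excluded. In particular, every $\lambda_j$ is nonzero.

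Take the nodes $\sum_{j\in I}\lambda_j(1,-a_j)$ for $I\subseteq\{1,\dots,d\}$. For $i\le d$, the check in row group $i$ of the node indexed by $I$ has exactly two neighbors in this set. They are indexed by $I$ and $I\triangle\{i\}$. The set is therefore absorbing. ∎

**Corollary 1.** Fix $0<\varepsilon<1/2$, and let $r\to\infty$ with $(\log p)/r^2\to\infty$. The largest absorbing number among SCB codes with $c\ge p^{1-\varepsilon}$ is $2^{r-o(r)}$. Among full-length codes it is at most $2^{r/2+1}$.

*Proof:* Apply Theorem 2 with arbitrarily small values of its parameter for the lower bound. Theorem 1 and Lemma 8 give $\alpha\le2^r$. Lemma 9 gives the last statement. ∎

## VII. Conclusion

Selecting both row and column groups can remove every absorbing set of size below $\binom{2d}{d}$, and for odd column weight this is the exact limit. The same exponential rate is available with $p^{1-\varepsilon}$ column groups, but not with all $p$ of them.

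Three questions are not settled here: the exact optimum for even $r$, the optimal exponent for full-length codes, and whether $p=2^{O(r)}$ suffices in Theorem 2. The constructions are probabilistic, and their sufficient circulant sizes are far above the practical values used in [1].
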